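\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A simpler proof of the limit lamination theorems for $H$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks and Tinaglia proved that if the curvature blows up along a locally
simply connected sequence of embedded constant mean curvature surfaces of
bounded genus in $\R^3$, then a subsequence converges to a foliation by planes
away from one or two lines. We derive both cases from the theory of disks by a
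single argument. The lines are counted by finding a complete bipartite graph in
the surfaces. Non-flat leaves are excluded by a barrier and a logarithmic
cutoff, in place of the structure theory of singular minimal laminations.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary
49Q05, 53C42.

\noindent{\it Key words and phrases:} Constant mean curvature, minimal
lamination, double spiral staircase, injectivity radius, flux.

\section{Introduction}

In this paper we give a simpler proof of the two theorems of Meeks and
Tinaglia~\cite{MT} that describe singular limits of constant mean curvature
surfaces of bounded genus. Those theorems extend results of Colding and
Minicozzi~\cite{CM4,CM5} on minimal surfaces.

By an {\em $H$-surface} we mean an embedded surface in $\R^3$ with a unit
normal $\xi$ and mean curvature vector $H\xi$, where $H\geq0$ is constant. An
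{\em $H$-disk} is an $H$-surface that is a compact disk. We write $A$ for the
second fundamental form, $I_M$ for the injectivity radius function of $M$, and
$\B(R)$ for the open ball of radius $R$ about the origin $\vec0$.

\begin{definition}
A sequence of compact $H_n$-surfaces $M_n$ is {\em admissible} if:
\begin{enumerate}[1.]
\item $\vec0\in M_n$, $\partial M_n\cap\B(n)=\emptyset$, and the genus of
$M_n$ is at most a fixed number $k$;
\item on each compact subset of $\R^3$, the functions $I_{M_n}$ have a positive
lower bound for large $n$;
\item $|A_{M_n}|(\vec0)\to\infty$.
\end{enumerate}
\end{definition}

Our first statement makes no assumption on the limit of $I_{M_n}(\vec0)$. The
double spiral staircases in it are described in Definition~\ref{def:stair}.

\begin{theorem}\label{main}
Let $M_n$ be admissible. After passing to a subsequence and rotating about the
origin, there are $d\in(0,\infty]$ and $c\in\{1,2\}$ with the following
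properties. Let $\cS$ consist of the $x_3$-axis $\ell_1$ and, if $d<\infty$,
the vertical line $\ell_2$ through $(d,0,0)$.
\begin{enumerate}[1.]
\item In $\R^3-\cS$ the surfaces $M_n$ converge in $C^\alpha$, for every
$\alpha\in(0,1)$, to the foliation by horizontal planes.
\item Given $\ve,h>0$ and $a\in(0,d)$, for large $n$ the surface $M_n$ contains
$c$ disjoint $\ve$-staircases of radius $a$ and height $h$ about each line of
$\cS$. They contain all points of $M_n$ within $(1-\ve)a$ of that line with
$|x_3|\leq(1-\ve)h$.
\item If $d<\infty$, the staircases about $\ell_1$ and $\ell_2$ have opposite
handedness.
\end{enumerate}
\end{theorem}

The next two statements concern a suitable such subsequence. Together with
Theorem~\ref{main}, they give Theorems~1.4 and~1.5 of~\cite{MT}.

\begin{theorem}\label{one}
If $I_{M_n}(\vec0)\to\infty$, then $d=\infty$. For each $R>0$ and large $n$,
there are $c$ disjoint staircases in $M_n\cap\B(R)$ that cover
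$M_n\cap\B(R/2)$ and have their boundaries outside $\B(R/2)$. One of them
contains the origin. Each is a disk of intrinsic diameter less than $3R$ that
meets $\B(R/n)$.
\end{theorem}

\begin{theorem}\label{two}
If $I_{M_n}(\vec0)\to C\in(0,\infty)$, then $d=C$ and the following hold.
\begin{enumerate}[1.]
\item For each $R>C$ and large $n$, exactly $c$ components of $M_n\cap\B(R)$
meet $\B(R/4)$. One of them contains the origin. Each is a planar domain that
meets $\B(R/n)$, and any two of its points are at distance less than $3R$ in
$M_n$. Away from $\cS$, each consists of two multi-valued graphs, which form
oppositely handed staircases about the two lines. A circuit around one line
changes the level, and a circuit around both closes up.
\item There are oriented simple closed curves in $M_n$ that converge to the
segment from $\vec0$ to $(C,0,0)$, with lengths tending to $2C$ and fluxes
tending to $(0,2C,0)$.
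\end{enumerate}
\end{theorem}

The remaining theorem of~\cite{MT}, Theorem~1.3 there, concerns sequences with
locally bounded curvature. We do not reprove it.

Like~\cite{MT}, we start from the theory of $H$-disks
in~\cite{MT1,MT2,MT3}, whose proofs we do not change. The simplification lies
in the passage from disks to bounded genus, at four places.
\begin{enumerate}[1.]
\item In~\cite{MT}, planes through the singular points are obtained from the
removable singularity theorem for laminations~\cite{MPR3} and the stability of
limit leaves. Here the rulings of a single staircase give graphs of a definite
size, and only the classical removable singularity theorem for graphs is needed
(Claim~\ref{graphs}).
\item The number, handedness and multiplicity of the lines are found
in~\cite{MT} by constructing intersecting loops case by case. Here they all
follow from the genus of the graph $K_{3,N}$ (Claim~\ref{count}).
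\item That singular points occur at every height is Claim~4.4 of~\cite{MT}. Its
proof is referred there to an argument in~\cite{MT3}, which invokes the
structure theory of Meeks, P\'erez and Ros~\cite{MPR4}. We prove it directly
(Claim~\ref{gap}).
\item The analysis of geodesic loops by chord arc bounds is replaced by one
application of the Gauss--Bonnet formula (Claim~\ref{inj}).
\end{enumerate}

Several ideas come from earlier work. For minimal surfaces, the limit in
Theorem~\ref{main} is described in~\cite{CM5} and in Theorem~1.4
of~\cite{MPR4}. Periodic parking garage surfaces are studied in Section~3
of~\cite{MPR2}, where it is shown that finite genus allows at most two columns
and that finitely many columns imply recurrence. These facts, and the
properness argument in~\cite{CMp}, are the models for Claim~\ref{count} and for
our cutoff. Stable surfaces are used as barriers in a similar way
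in~\cite{FM,CM3}. Claim~\ref{pair} adapts the multiplicity arguments
of~\cite{MT3}, and the descent of stability from a cyclic cover is a case of
Lemma~A.1 in~\cite{MR}. The curves in Theorem~\ref{two} are the connection
loops of~\cite{MPR1,MT}.

\section{Preliminaries.}

We use the following notation.
\begin{itemize}
\item $\B(p,R)$ is the open ball of radius $R$ about $p$.
\item $r=(x_1^2+x_2^2)^{1/2}$ and $Q(s)=\{r<s,\ |x_3|<s\}$.
\item $P_t=\{x_3=t\}$.
\item The {\em flux} of a closed curve $\gamma$ in an $H$-surface is
$\int_\gamma(H\gamma+\xi)\times\dot\gamma$. It depends only on the homology
class of $\gamma$.
\end{itemize}

\begin{definition}\label{def:stair}
Let $0<\ve\leq1/100$. An {\em $\ve$-staircase} of radius $a$ and height $h$
about the $x_3$-axis is an $H$-disk that is the disjoint union of a smooth
family of arcs $\alpha_t$, $|t|\leq h$, its {\em rulings}, such that:
\begin{enumerate}[1.]
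\item The points with vertical tangent plane form an arc $\zeta(t)$, the
{\em column}, with $x_3(\zeta(t))=t$, $r(\zeta(t))\leq\ve a$ and
$|\zeta'-(0,0,1)|\leq\ve$.
\item $\alpha_t$ passes through $\zeta(t)$ and lies in the tangent plane there.
It is a graph of slope at most $\ve$ over the horizontal segment of length $2a$
centered at $\zeta(t)$.
\item Along the column, the Gaussian curvature is at most $-(\ve a)^{-2}$, and
the angle $\vartheta(t)$ of this segment satisfies
$|\vartheta'|\geq(\ve a)^{-1}$.
\item The tangent planes have slope at most $\ve$ where $r\geq2\ve a$.
\end{enumerate}
\end{definition}

Letting $\ve\to0$ along a subsequence gives the double spiral staircase
structure of Remark~2.11 in~\cite{MT}. Let $\sigma\in[-a,a]$ be the coordinate
on the horizontal segment. Since $\zeta'$ is tangent to the surface, the
projection to $P_0$ has Jacobian $\pm\sigma\vartheta'$ in the coordinates
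$(t,\sigma)$. So the halves $\sigma>0$ and $\sigma<0$ are multi-valued graphs
with opposite normals. We call their intersections with a cylinder about the
axis {\em spirals}. The sign of $\vartheta'$ is the {\em handedness}.

We need three results on $H$-disks.

\begin{theorem}[Theorem 1.3 in \cite{MT1}]\label{curv}
Given $\delta,H_0>0$, there is a uniform bound for $|A|$ on $H$-disks with
$H\geq H_0$, at points of intrinsic distance at least $\delta$ from the
boundary.
\end{theorem}

\begin{theorem}[Theorem 1.2 in \cite{MT2}]\label{chord}
There is $\delta_1>0$ with the following property. If the closed intrinsic ball
of radius $R$ about $x$ lies in the interior of an $H$-disk $\Sigma$, then the
closure of the component of $\Sigma\cap\B(x,\delta_1R)$ through $x$ is a disk
contained in the intrinsic ball of radius $R/2$.
\end{theorem}

\begin{theorem}[Theorem 1.1 and Remark 3.6 in \cite{MT3}]\label{disks}
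Let $\Sigma_n$ be $H_n$-disks that meet a fixed ball and whose boundaries leave
every compact set. Then a subsequence does one of the following.
\begin{enumerate}[A.]
\item It has $|A|\to0$ uniformly on compact sets.
\item It converges smoothly, with multiplicity one or two, to a helicoid.
\item It converges to a foliation by parallel planes away from one line
orthogonal to them. Take this line as the $x_3$-axis. Then for all $\ve,s>0$
and large $n$, $\Sigma_n\cap Q(s)$ is covered by one or two disjoint
$\ve$-staircases in $\Sigma_n$ of radius and height $2s$.
\end{enumerate}
\end{theorem}

In~\cite{MT3} this is stated at unit scale, with $|A|$ bounded below at the
origin. The form above follows by translating, scaling and taking a diagonal
subsequence.

We also use the following standard facts about minimal surfaces.
\begin{enumerate}[(F1)]
\item A complete two-sided stable surface is a plane~\cite{FS}. On a two-sided
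stable surface, $|A|$ is at most a constant divided by the distance to the
boundary~\cite{S1}.
\item A complete two-sided stable surface with compact boundary has finite
total curvature~\cite{F}. If it is embedded in $\{x_3>0\}$, each end is
therefore the graph of a function $f=O(\log r)$ outside a disk~\cite{S2}, and
$\inf f>0$ by the maximum principle at infinity~\cite{LR}.
\item Suppose that a compact region has piecewise smooth, weakly mean convex
boundary with angles at most $\pi$. Then disjoint curves on its boundary whose
sum is null-homologous in the region bound an embedded oriented surface of
least area there. This surface is stable, and each component lies in the
boundary of the region or has interior disjoint from it~\cite{MY,HS}.
\item An isolated singularity of a minimal graph is removable~\cite{B}.
\item There is $\ve_0>0$ such that an embedded minimal disk in
$\ov\B(x,2\rho)\cap\{x_3>0\}$, with $x\in P_0$ and boundary in
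$\partial\B(x,2\rho)$, has $|A|\leq1/\rho$ in $\B(x,\ve_0\rho)$~\cite{CM4}.
\end{enumerate}
Finally, suppose that an intrinsic ball of radius $\rho$ about $x$ lies in
$\{x_3>0\}$, misses the boundary, and has $|A|\leq\kappa/\rho$ with
$\kappa\geq1$. Taylor's formula along the geodesic of steepest descent gives
\begin{equation}\label{slope}
|\nabla x_3|^2\leq2\kappa\,x_3/\rho\quad\text{at }x.
\end{equation}

\section{The limit near a singular point.}

Let $M_n$ be admissible. Theorem~\ref{curv} gives $H_n\to0$. By the usual
diagonal argument, we may assume that there is a closed set $\cS\ni\vec0$ with
two properties. Each point of $\cS$ is a limit of points of $M_n$ at which
$|A|\to\infty$. In $\R^3-\cS$ the curvature is locally bounded, and $M_n$
converges in $C^\alpha$ to a minimal lamination $\cL$. Passing to further
subsequences changes neither $\cS$ nor $\cL$, and we do so freely.

Near a disk in a leaf, $M_n$ consists of disjoint graphs, which we call
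{\em sheets}. Sheets close to a leaf can be continued along paths in it, and
continuation preserves their order and adjacency. So a two-sided loop in the
leaf moves all nearby sheets by the same number of places, its {\em shift}.
Shifts add when loops are composed.

We call a leaf {\em crowded} if, along some subsequence, an unbounded number of
sheets converge to a disk in it. By continuation, this does not depend on the
disk. On a compact subset of $\R^3-\cS$ that meets no crowded leaf, the areas
of the $M_n$ are bounded.

We begin by comparing disjoint disks.

\begin{claim}\label{pair}
Let $\Sigma_n$ and $\Sigma_n'$ be disjoint $H_n$-disks.
\begin{enumerate}[(a)]
\item Suppose that both sequences converge as in Theorem~\ref{disks}, with
$\Sigma_n$ in case B or C. Then they have the same limit, and in case C the
same axis.
\item Suppose that their boundaries lie outside $\B(1)$, that both contain
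points tending to $\vec0$, and that $|A_{\Sigma_n}|\to\infty$ at these points
of $\Sigma_n$. Then, along a subsequence, they are joined by a segment tending
to $\vec0$ that meets them only at its ends, where both normals point away from
it. There is no third sequence, disjoint from both, with the properties of
$\Sigma'_n$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The two limits cannot cross. A helicoid crosses every plane and every other
helicoid~\cite{HM}, which settles case B. In case C, the limit of $\Sigma'_n$
must consist of planes parallel to those of the foliation. The convergence of
$\Sigma'_n$ to one of these planes cannot be smooth at the axis, since the
column of $\Sigma_n$ would then meet $\Sigma'_n$.

(b) Choose points of almost maximal curvature $q_n\in\Sigma_n$ tending to
$\vec0$, and put $\lambda_n=|A|(q_n)\to\infty$. The disks
$\lambda_n(\Sigma_n-q_n)$ have locally bounded curvature, so they converge to a
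helicoid. Let $d_n\to0$ be the distance from $q_n$ to $\Sigma_n'$. If
$\lambda_nd_n\to\infty$, then $(\Sigma_n-q_n)/d_n$ is in case C with axis
through $\vec0$. By (a), so is $(\Sigma'_n-q_n)/d_n$, which is impossible at
distance $1$ from $\vec0$. Hence $\lambda_nd_n$ is bounded, and by (a) the
disks $\lambda_n(\Sigma'_n-q_n)$ converge to the same helicoid. The same
applies to a third sequence.

Take any two of the resulting graphs $u<v$ over a compact unstable domain in
the helicoid. Their mean curvatures $H(u)$ and $H(v)$ in the direction of
increasing height are $\pm H_n/\lambda_n$. If $H(v)\leq H(u)$, then $v-u$ is a
positive supersolution of a linear operator that converges to the Jacobi
operator. For large $n$ this contradicts instability. So $H(u)<0<H(v)$, and the
normals point away from each other. This cannot hold for every pair among three
graphs, so there are exactly two.
\end{proof}

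\begin{claim}\label{local}
Let $p\in\cS$ and $\ve>0$. For every small $s>0$ and all $n\geq n(s)$, there
are Euclidean coordinates centered at $p$ in which the following hold.
\begin{enumerate}[(a)]
\item $M_n\cap Q(s)$ is covered by $c$ disjoint $\ve$-staircases in $M_n$ of
radius and height $2s$, where $c\in\{1,2\}$.
\item Over a point with $r=s/2$, the normals of consecutive sheets in $Q(s)$
point alternately up and down. A sheet with upward normal and the next sheet
above it lie on the same staircase. A circuit around the axis has shift
$\pm2c$.
\end{enumerate}
If a punctured neighborhood of $p$ in the horizontal plane lies in a leaf, the
coordinates can be taken parallel to the standard ones.
\end{claim}

\begin{proof}
By Theorem~\ref{chord}, there is $r_0>0$ such that for large $n$ each
$x\in M_n\cap\ov\B(p,r_0)$ lies in a disk that is the closure of a component of
$M_n\cap\B(x,3r_0)$. We take $\partial\B(p,r_0)$ transverse to every $M_n$. The
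component of $M_n\cap\ov\B(p,r_0)$ through $x$ has no hole in this disk, since
at the point of a hole farthest from $p$ we would have $H_n\geq1/(4r_0)$. So
all these components are disks.

Suppose that the claim fails for scales $s_i\to0$. Choose offending indices
$n_i$ so large that $N_i=(M_{n_i}-p)/s_i$ has points tending to $\vec0$ at
which $|A|\to\infty$. Under the last hypothesis of the claim, also arrange that
$N_i$ contains graphs converging to a horizontal disk.

The disks through the points of large curvature are in case C of
Theorem~\ref{disks}, with axis through $\vec0$. This axis is vertical under the
last hypothesis. By Claim~\ref{pair}(a), all other disks that meet a fixed ball
have the same limit and axis, so they too are covered by staircases. By
Claim~\ref{pair}(b), there are at most two staircases in all. This gives (a).

The piece of a staircase through the center of a large ball separates that
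ball, so the normals of its sheets alternate. If there are two staircases,
Claim~\ref{pair}(b) shows that each lies on the side of the other away from
which $\xi$ points. Hence nothing lies between an upward sheet and the next
sheet above it on the same staircase. Finally, the orbits of the shift are the
$2c$ spirals, so the shift is $\pm2c$. Thus the claim holds for
$(s_i,n_i)$ when $i$ is large, a contradiction.
\end{proof}

Fix $p$, $\ve$ and $s$ as in Claim~\ref{local}. We may assume that $c$ is
constant and that the coordinate systems converge, and we suppress their
dependence on $n$. We may also assume that each column converges to a Lipschitz
arc $\Gamma(t)$. Call $q=\Gamma(t_*)$ a {\em winding point} if, along a
subsequence, the rulings make unboundedly many turns over intervals $J_n$ that
shrink to $t_*$.

\begin{claim}\label{graphs}
\begin{enumerate}[(a)]
\item Through each winding point $q$ there passes a smooth minimal graph $D$
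over $\{r<s\}$ that is a limit of rulings with $t\in J_n$. Every point of
$D-\cS$ is on a crowded leaf.
\item Every point of $\cS\cap Q(s)$ is a winding point and lies on each of the
arcs $\Gamma$.
\item Every point of a crowded leaf in $Q(s/2)$ lies on one of the graphs $D$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $(\rho,\theta)$ be horizontal polar coordinates about $q$. For
$t\in J_n$, the half-rulings $\sigma>0$ project to segments that start within
$o(1)$ of $q$. The projection is a local diffeomorphism there. So these
half-rulings contain graphs of functions $u_n(\rho,\theta)$ whose domains,
after translations in $\theta$, exhaust $(0,2s)\times\R$. Moreover,
\[
|u_n-x_3(q)|\leq\ve\rho+o(1).
\]
The function $u_n$ is bounded, and is monotone from one turn to the next. So we
can choose the translations to make $u_n(s,2\pi)-u_n(s,0)\to0$. By interior
estimates for $H$-graphs, $u_n$ converges smoothly to a solution $u$ of the
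minimal surface equation. The difference $u(\rho,\theta+2\pi)-u(\rho,\theta)$
has one sign and has a zero, so it vanishes. By (F4), $u$ extends across $q$.
Its graph is the limit of unboundedly many turns.

(b) Let $q\in\cS\cap Q(s)$. As in Claim~\ref{pair}, blow-ups of one staircase
at points tending to $q$ converge to a helicoid. The Gauss map of the helicoid
is a local diffeomorphism and takes some horizontal value infinitely often. So
the staircase has this normal at unboundedly many points tending to $q$. They
lie on its column, and hence $q$ is a winding point. If the limit of the other
column missed $q$, it would pass from one side of $D$ to the other over a small
disk away from $q$. The two staircases would then meet.

(c) Let $x\in Q(s/2)$ lie on a crowded leaf $L$. Follow the rulings outward from
points $x_n\to x$ as far as $\{r=3s/4\}$. A limit ruling is nearly horizontal,
so it meets the nearly vertical arc $\Gamma$ only at its center. By (b), we
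obtain an arc in $Q(s)-\cS$, and hence in $L$, from $x$ to a point $y$ with
$r(y)=3s/4$.

Unboundedly many sheets converge to $y$, and they belong to at most four
spirals. So one spiral has unboundedly many consecutive turns that pass within
$o(1)$ of $y$. By subdividing, we may assume that their parameter intervals
shrink to a point. The graph $D$ given by (a) then contains $y$. Since $D-\cS$
is closed in $Q(s)-\cS$ and open in $L$, it contains the whole arc, and in
particular $x$.
\end{proof}

\begin{claim}\label{planes}
The closure of a crowded leaf is a plane that meets $\cS$ in a discrete set.
Every point of $\cS$ lies on such a plane.
\end{claim}

\begin{proof}
Let $L$ be crowded. Form $\widehat L$ by filling in the singular centers of the
graphs $D$ that lie in $L$ away from their centers. These graphs have locally
uniform size and meet $\cS$ at most at their centers. Away from $\cS$, the
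lamination charts have locally uniform size too. By Claim~\ref{graphs}(c),
$\widehat L$ is therefore a complete minimal surface in which the added points
are discrete. By (F1), it suffices to show that every compact disk $\Omega$ in
its universal cover is stable.

Remove small disks about the finitely many added points of $\Omega$ to obtain
$\Omega'$. The shifts around them are bounded, by Claim~\ref{local}. Among the
unboundedly many sheets that converge to $\Omega'$, keep those with the more
frequent orientation and number them from the middle. The separations between
consecutive ones are positive solutions of linear equations that converge to
the Jacobi equation. After normalization, the Harnack inequality gives a
positive Jacobi function on a connected cover of $\Omega'$ whose deck group,
generated by the shifts, is trivial or $\Z$. That cover is stable.

In the second case, lift a test function from $\Omega'$ and cut it off outside
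$N$ consecutive fundamental domains. The cutoff contributes an error
independent of $N$. Dividing the stability inequality by $N$ and letting
$N\to\infty$ shows that $\Omega'$ is stable. Points have zero capacity, so
$\Omega$ is stable.

The last assertion follows from Claim~\ref{graphs}(a) and (b).
\end{proof}

\section{The proof of Theorem~\ref{main}.}

Leaves do not cross, so the planes of Claim~\ref{planes} are parallel. We rotate
them to be horizontal. From now on, we apply Claim~\ref{local} with axes
parallel to the standard ones. Let $T$ be the set of heights $t$ for which
$P_t-\cS$ is a leaf. It is closed and contains $x_3(\cS)$.

\begin{claim}\label{count}
A horizontal plane contains at most two points of $\cS$. If it contains two,
the shifts around them are opposite for large $n$.
\end{claim}

\begin{proof}
Let $P$ be a horizontal plane that meets $\cS$, and pass to a subsequence along
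which unboundedly many sheets converge to it. Suppose that three disjoint simple
closed curves in $P-\cS$ have non-zero shifts $m_1,m_2,m_3$, and that a tripod
in $P-\cS$ meets each of them only at one of its three ends. Given $N$, lift
the tripod to $N$ sheets whose numbers are congruent modulo $m_1m_2m_3$. The
$N$ ends over each curve lie on a single lifted arc. Contracting these three
arcs gives an embedding in $M_n$ of the complete bipartite graph $K_{3,N}$. By
Euler's formula, this graph has genus at least $(N-2)/4$. For $N>4k+2$ this is
impossible.

Small circles about singular points have shift $\pm2$ or $\pm4$. So there are
not three singular points. If there are two, apply the same argument to the two
small circles and a curve enclosing both. The shift of this curve is the sum of
the other two, and it must vanish.
\end{proof}

\begin{claim}\label{gap}
Every point of $x_3(\cS)$ is a limit of points of $T$ from above and from below.
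\end{claim}

\begin{proof}
Otherwise, after a rigid motion, $P=P_0$ meets $\cS$ and $T\cap(0,b)=\emptyset$,
where $b\in T$ is positive or $b=\infty$. Put $W=\{0<x_3<b\}$. By
Claim~\ref{planes}, $W$ contains no singular point and meets no crowded leaf.
Hence $\cL\cap W$ is properly embedded in $W$, and $M_n$ converges to it
smoothly with finite multiplicity.

Each component of $\cL\cap W$ separates $W$. The sheets over a compact piece of
it are finite in number and ordered, so they have no shift. Thus such a piece
lifts homeomorphically to $M_n$, and connected pieces of $M_n$ near it project
injectively. In particular, each component has genus at most $k$.

\medskip\noindent{\bf Step 1: the limit near $\partial W$.}
Let $p\in\cS\cap P$. Take the staircases of Claim~\ref{local}, with $s<b/4$ so
small that no other singular point of $P$ is within $4s$ of $p$. Since $P-\cS$
is a leaf, a limit of rulings can leave $W$ only through $p$. By the slope
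bound, those with $t>0$ miss $p$. So the parts $0<t\leq2s$ of the staircases
converge to embedded strips in $W$, which we call {\em tails}.

Claim~\ref{local} at the scale $2t$ gives $|\vartheta'(t)|\geq1/(4\ve t)$ for
small $t$. Hence a tail makes infinitely many turns. Its spirals are properly
embedded in $W$, so they descend to $P$. By continuation along $P-\cS$, the
rulings become horizontal outside any neighborhood of $p$, and their length
inside a small neighborhood is small. Therefore
\begin{equation}\label{rulings}
\sup_{\alpha_t}x_3\to0\quad\text{and}\quad\int_{\alpha_t}|\nabla x_3|\to0
\qquad\text{as }t\to0.
\end{equation}
The tails cover $\cL\cap W\cap Q(s)$. Indeed, a limit half-ruling through a
point of $W$ stays in $W$ as it moves outward. It therefore passes above some
turn of its spiral, and so it has $t>0$.

If $b<\infty$, the singular points of $P_b$ have tails in the same way. By
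Claim~\ref{count} there are finitely many tails, and two of them are equal or
disjoint. Let $\Sigma$ be a component of $\cL\cap W$ that contains a tail at
$p$. For each boundary plane $P'$ of $W$ and each $R>0$, continuation of sheets
and \eqref{rulings} give the following.
\begin{enumerate}
\item[($*$)] If $P'$ meets $\cS$, a point of $\Sigma\cap\ov\B(R)$ close enough
to $P'$ is joined to the column of a tail by a path in $\Sigma$ as close to
$P'$ as we wish. If $P'$ misses $\cS$, such a point lies on a small graph in
$\Sigma$ over $P'\cap\{r\leq2R\}$.
\end{enumerate}

\noindent{\bf Step 2: $\Sigma$ has no small necks near $P$.}
Let $X\subset\Sigma$ be a bounded connected set made of the columns of the
tails in $\Sigma$ and a compact connected subsurface that carries all the genus
of $\Sigma$. Call a simple closed curve $\gamma\subset\Sigma-X$
{\em essential} if it bounds no disk in $\Sigma$. We show that there are
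$\eta,R_0>0$ such that no ball $\B(y,\eta)$ with $y\in P$ and $r(y)\geq R_0$
contains an essential curve.

First we span an essential curve $\gamma$ by a stable surface. Since $X$ carries
the genus, $\gamma$ separates $\Sigma$. The side $E$ that misses $X$ has genus
zero and is not a disk, so both sides are non-compact. Thus $\gamma\neq0$ in
$H_1(\Sigma)$. By the Mayer--Vietoris sequence, $\gamma$ is non-zero in the
homology of one of the two closed sides $W^+$ of $\Sigma$ in $W$.

For large generic $R$, the component $E_R$ of $E\cap\ov\B(R)$ that contains
$\gamma$ cannot approach $\partial W$, by ($*$). So it is compact. By (F3),
$\partial E_R$ bounds a least area surface in $W^+\cap\ov\B(R)$; here we work in
a closed subslab of $W$ that contains $E_R$. The component containing $\gamma$
reaches $\partial\B(R)$, because $\gamma$ does not bound in $W^+$. Let
$R\to\infty$. By local area bounds near $\gamma$ and (F1) elsewhere, we obtain a
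complete, non-compact, embedded stable surface $G(\gamma)$ with boundary
$\gamma$. It does not cross $\Sigma$, and it lies in $W$ by the maximum
principle.

If there is no essential curve, we are done. Otherwise fix one, $\gamma_0$, and
put $G_0=G(\gamma_0)$. By (F2), $G_0$ is proper and contains the graph of a
function $f$ over $\{r\geq R_1\}$ with
\[
\eta<f\leq C_1\log r
\]
for some $\eta\in(0,b/2)$ and $R_1\geq2$. Suppose that there are essential
curves $\gamma_i\subset\B(y_i,\eta)$ with $y_i\in P$ and $r(y_i)\to\infty$.
Enlarge $X$ to contain $\gamma_0$, and construct $G_i=G(\gamma_i)$ with $G_0$
added to the barrier. Then $G_i$ crosses neither $\Sigma$ nor $G_0$, and its
boundary lies under the graph of $f$.

For large $i$, the surface $G_i$ meets the compact wall
$Z=\{r=R_1,\ 0\leq x_3\leq f\}$. If not, it stays under the graph of $f$, and
by (F2) it has a graphical end there. Follow this end inward over the ray
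$\{-\lambda y_i/|y_i|:\lambda\geq R_1\}$. The height is at most
$C_1\log\lambda$, and the distance to $\gamma_i$ is at least
$\lambda+|y_i|-\eta$. By (F1) and \eqref{slope}, the slope is uniformly small.
So the lift continues until it reaches $Z$, a contradiction.

By (F1), larger and larger disks in $G_i$, centered on $Z$, converge to a plane
$\Pi$. This plane lies in $\{x_3\geq0\}$, so it is horizontal. It crosses
neither $\Sigma$ nor $G_0$, and by the maximum principle it is disjoint from the
connected set $\Sigma\cup G_0$. As $\Pi$ meets $Z$, that set lies above $\Pi$.
But $\Sigma$ accumulates on $P$, so $\Pi=P$.

Thus $G_i$ contains an almost flat graph of small positive height over a fixed
disk about $p$. The column of the tail at $p$ crosses this graph transversally.
This is impossible, because $G_i$ does not cross $\Sigma$.

\medskip\noindent{\bf Step 3: $x_3$ is constant on $\Sigma$.}
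Enlarge $R_0$ so that the balls of Step~2 miss $X$ and $\cS$. In such a ball,
each closed curve of $\Sigma$ without self-intersections bounds a disk, which
stays in the ball by the convex hull property. The sheets nearest $P$ are
graphs, so the components of $\Sigma$ in a slightly smaller generic closed ball
are compact disks. By (F5) and \eqref{slope}, the slope of $\Sigma$ tends to
zero with $x_3$, uniformly on $\{r\geq R_0\}$. The same holds over compact
subsets of $P-\cS$, since this set is a leaf.

Let $U$ be the complement in $P$ of the disks of radius $s/2$ about its singular
points. Choose $\tau\in(0,s/2)$ so that $\Sigma$ has slope at most $1$ over $U$
below height $2\tau$. Let $Y$ be the part of $\Sigma\cap\{x_3<\tau\}$ over $U$.
The rest of $\Sigma\cap\{x_3<\tau\}$ lies in the tails.

Cut $U$ along disjoint rays, one from each removed disk to infinity. Over any
compact subset of the resulting simply connected domain, the sheets of $\Sigma$
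nearest $P$ are single-valued graphs. Number them consecutively downward, and
extend the numbering upward by counting. This gives an integer $j$ on $Y$ that
is locally constant, except for a fixed jump across each cut. It takes each
value at most once over each point.

Adding constant multiples of the polar angles about the singular points removes
the jumps. We obtain a function $\Theta$ on $Y$ with
\[
|\Theta-j|\leq C_2,\qquad|\nabla\Theta|\leq C_2/(1+r).
\]
On both halves of a tail, $\Theta$ differs by a bounded amount from a fixed
multiple of $\vartheta(t)$. Also, $|\nabla\vartheta|\leq C_2/|\sigma|$ there.
Interpolating between the radii $s/2$ and $s$, we extend $\Theta$ so that it is
a monotone function of $t$ inside the radius $s/2$. The bounds on $Y$ persist
with a larger $C_2$.

Put $\mu=\max\{|\Theta|,\log(1+r)\}$. For large $N$, let
\[
\varphi=1\ \text{ if }\mu\leq N,\qquad
\varphi=2-\frac{\log\mu}{\log N}\ \text{ if }N\leq\mu\leq N^2,\qquad
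\varphi=0\ \text{ if }\mu\geq N^2.
\]
For $a\geq1$, the set $Y\cap\{\mu\leq a\}$ has $O(a)$ sheets, each of measure
$O(a)$ for $(1+r)^{-2}dA$. Hence
\[
\int_Y|\nabla\varphi|^2=O(1/\log N).
\]
The function $\varphi^2(\tau-x_3)_+$ has compact support in $\Sigma$, and $x_3$
is harmonic. Therefore
\[
\int_{\{x_3<\tau\}}\varphi^2|\nabla x_3|^2
=\int_{\{x_3<\tau\}}(\tau-x_3)\,\nabla\varphi^2\cdot\nabla x_3.
\]
The contribution of $Y$ to the right side is at most
\[
\tfrac12\int_Y\varphi^2|\nabla x_3|^2+2\tau^2\int_Y|\nabla\varphi|^2.
\]
On the remaining part of a tail, $\varphi^2$ is a monotone function of $t$ with
values in $[0,1]$. It varies only for $t\leq t_N$, where $t_N\to0$. By the
coarea formula, this part contributes at most
$\tau\sup_{t\leq t_N}\int_{\alpha_t}|\nabla x_3|$, which tends to zero by
\eqref{rulings}. Letting $N\to\infty$ gives $\nabla x_3=0$ on
$\Sigma\cap\{x_3<\tau\}$. This is absurd, since $\Sigma$ contains a tail.
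\end{proof}

We can now finish the proof of Theorem~\ref{main}. Center the coordinates at
$p\in\cS$, and take $Q(s)$ and $\Gamma$ as in Claim~\ref{graphs}. Then
$\cS\cap Q(s)\subset\Gamma$. If $t\in T\cap(-s,s)$, then $\Gamma(t)\in\cS$,
since otherwise the vertical tangent planes along the columns would converge to
the tangent plane of the horizontal leaf $P_t-\cS$. By Claim~\ref{gap}, every
point of the closed set $T$ in $(-s,s)$ is thus a limit of $T$ from both sides.
So $T\supset(-s,s)$ and $\cS\cap Q(s)=\Gamma\cap Q(s)$.

The same description holds near every point of this arc with $\ve$ arbitrarily
small, so the arc is vertical. Since $\cS$ is closed, it is a union of vertical
lines, one of them through $\vec0$. Hence $T=\R$. By Claim~\ref{count} there are
one or two lines, and two lines have opposite shifts. They then have opposite
handedness and the same number $c$ of staircases, which we may take independent
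of $n$. A rotation about $\ell_1$ puts $\ell_2$ in the stated position. This
proves items~1 and~3.

For item~2, cover a segment of the line by finitely many of the cylinders of
Claim~\ref{local}. The columns are the sets of points with vertical tangent
plane. The rulings are the nearly horizontal branches of the intersections of
$M_n$ with those planes. So they agree on overlaps, and we obtain $c$ staircases
of small radius and height $h$.

Outside any tube about $\cS$, the slope of $M_n$ tends to zero. We can therefore
prolong the rulings to radius $a<d$ by lifting horizontal rays. They remain
disjoint and sweep out the spirals on each cylinder, because the map
$(t,\sigma)$ projects with non-zero Jacobian and the rays are transverse to the
cylinders. Every point listed in item~2 lies on one of these spirals or in the
small staircases, as one sees by lifting a radial segment inward. \qed

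\section{The proofs of Theorems~\ref{one} and~\ref{two}.}

We keep the subsequence of Theorem~\ref{main}. After passing to a further one,
each column about $\ell_1$ meets $\B(1/n^2)$, and hence meets $\B(R/n)$ for
large $n$.

Suppose for the moment that $d<\infty$. Fix $R>0$ and a small $\delta>0$, and
take the staircases of radius $2\delta$ and height $R+2$ about both lines. Lift
the segment from $(\delta,0,0)$ to $(d-\delta,0,0)$ to the sheets with
$|x_3|\leq R+1$. Prolong each lift along rulings to the columns. This gives
disjoint arcs $\beta_j$, which we number by height so that the normal points up
for even $j$.

By Claim~\ref{local}(b), at either line the arcs $\beta_j$ and $\beta_{j'}$ end
on the same staircase exactly when
$\lfloor j/2\rfloor\equiv\lfloor j'/2\rfloor\pmod c$. So the union $\Lambda$ of
the arcs and the staircases has $c$ components, each containing one staircase
about each line.

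For even $j$, join the ends of $\beta_j$ and $\beta_{j+1}$ along the columns.
The result is a simple closed curve, a {\em connection loop}. Its two arcs in
the columns have length $o(1)$, since they make a bounded number of turns. On
the two lifted segments, the normals are opposite in the limit, and so are the
directions of travel. With a suitable orientation, $\xi\times\dot\gamma$ tends
to $(0,1,0)$ on both. So the loop has length $2d+O(\delta)+o(1)$ and flux
$(0,2d,0)+O(\delta)+o(1)$.

Let $\delta\to0$ slowly, and choose the loop at height $o(1)$ on the staircase
through the origin. We obtain curves $\gamma_n$ that converge to the segment
from $\vec0$ to $(d,0,0)$, pass within intrinsic distance $o(1)$ of $\vec0$, and
satisfy
\begin{equation}\label{loops}
\operatorname{Length}(\gamma_n)\to2d,\qquad
\operatorname{Flux}(\gamma_n)\to(0,2d,0).
\end{equation}

\begin{claim}\label{inj}
Whether $d$ is finite or infinite, $I_{M_n}(\vec0)\to d$.
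\end{claim}

\begin{proof}
If $d<\infty$, the curve $\gamma_n$ lies in the intrinsic ball of radius
$d+o(1)$ about $\vec0$. Its flux is non-zero, so this ball is not a disk. Thus
$\limsup I_{M_n}(\vec0)\leq d$.

Now suppose that $I_{M_n}(\vec0)<\rho<a<d$ along a subsequence. The Gaussian
curvature satisfies $K\leq H_n^2\to0$, so there are no conjugate points within
distance $\rho$. By Klingenberg's lemma, there is a simple geodesic loop at
$\vec0$ of length less than $2\rho$. It lies in the staircase of radius and
height $a$ through $\vec0$, and so it bounds a disk $\Omega$ there. For large
$n$ we have $\Delta|x|^2=4+4H_n\langle x,\xi\rangle\geq2$ on $\Omega$. The
divergence theorem gives $\operatorname{Area}(\Omega)\leq2\rho^2$. The loop has
at most one corner, so the Gauss--Bonnet formula gives
\[
\pi\leq\int_\Omega K\leq2\rho^2H_n^2,
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
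By Claim~\ref{inj}, $d=\infty$. Take the $\ve$-staircases of radius and height
$3R/5$, with $\ve$ small. They have the required position, because
$1/2<3/5<1/\sqrt2$. Two rulings and an arc of the column join any two points of
a staircase, so its diameter is at most $(1+\ve)12R/5<3R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Claim~\ref{inj}, $d=C$, and item~2 is \eqref{loops}. For item~1, we return to
the set $\Lambda$, with $\delta$ small and fixed.

A large horizontal disk deformation retracts onto the union of the segment and
the two disks of radius $\delta$ about its ends. Lifting this retraction deforms
$M_n\cap\B(R)$, within $M_n$, into $\Lambda$. In particular, staircases about
$\ell_1$ that are distinct cannot be joined in $M_n\cap\B(R)$.

Let $x\in M_n\cap\B(R)$. Join $x$ to a column about $\ell_1$ by lifting the
radial segment, using rulings within $\delta$ of $\cS$ and a detour of length
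$O(\delta)$ around $\ell_2$. Then follow the column to height zero. The length
of this path is at most
\[
r(x)+|x_3(x)|+O(\delta)+o(1)\leq\sqrt2\,|x|+O(\delta)+o(1).
\]
If $x\in\B(R/4)$, the path stays in $\B(R)$. So exactly $c$ components meet
$\B(R/4)$, one for each column about $\ell_1$. Two points of one component are
led to the same column, and their distance is therefore less than $3R$.

The sheets of a component fill two residue classes modulo $2c$. The shifts
around the two lines are $2c$ and $-2c$, in some order. This gives the stated
description by two multi-valued graphs.

It remains to prove planarity. The staircases are disks, so each component of
$\Lambda$ has the homotopy type of a graph with two vertices and edges
$\beta_j$. Its first homology is generated by one connection loop and the
cycles $\beta_j-\beta_{j+2c}$. Since the shifts are opposite, each of the latter
is homotopic to a closed lift of a large circle about both lines. These lifts
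are disjoint from one another and from the connection loop. Hence any two
closed curves in a component of $M_n\cap\B(R)$ have intersection number zero,
and the component has genus zero.
\end{proof}

\end{document}
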